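\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\title[Separably equivalent blocks]{On a question of Linckelmann on separably equivalent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{Theo2}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rem}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}


\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p$. We show that the separable equivalence class of a block of tame representation type over $K$ determines its defect group. This answers a question of Linckelmann for tame blocks. The proof rests on a result for all finite $p$-groups $P$: the transfer map attached to a bimodule over $KP\otimes_KK[X]/X^q$ and $KP$, twisted by $X$, is nilpotent. As a consequence, every separable equivalence between group algebras of $p$-groups can be realised by bimodules with invertible relatively projective elements. We obtain new invariants of defect groups, which also separate the extraspecial groups.
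\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$. Linckelmann showed in \cite{Li11} that a block of a finite group over $K$ is separably equivalent to the group algebra of its defect group. Morita equivalences, derived equivalences and stable equivalences of Morita type between blocks all give separable equivalences. This leads to the question, which goes back to Linckelmann, whether the separable equivalence class of a block determines its defect group, or at least the order of this group.

Separable equivalence preserves the representation type and the complexity \cite{Li11,Pe}. Peacock \cite{Pe} used the representation type of auxiliary algebras to separate some small cyclic groups. On the other hand, there are non-isomorphic $2$-groups with isomorphic group algebras \cite{GMR}, so the isomorphism type can only be recovered for restricted classes of groups. We are concerned here with non-abelian groups. The first case is that of tame blocks, where representation type and complexity do not see the order. To our knowledge it was not known whether the dihedral groups, or the quaternion groups, of orders $8$ and $16$ have separably equivalent group algebras over $K$.

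The purpose of this paper is to settle the tame case.

\begin{Theo2}
Let $b$ and $b'$ be separably equivalent blocks of finite groups over $K$. If the defect groups of $b$ are dihedral, semidihedral or generalised quaternion, then $b$ and $b'$ have isomorphic defect groups.
\end{Theo2}

Nothing is assumed on $b'$. We use invariants which are defined for every $p$-group. One of them is the largest $j$ such that every central element is a $p^j$-th power. These invariants also separate the extraspecial groups from each other, and they show that a separable equivalence class contains only finitely many $p$-groups with centre of order $p$. We do not decide whether the order is an invariant for arbitrary $p$-groups.

Our argument bears some resemblance to one of Bouc and Zimmermann \cite{BZ}. They observe that tensoring a symmetric algebra with $K[X]/X^p$ kills its projective centre, which is the image of a transfer map. The multiplicative structure of the whole centre then becomes an invariant. Our proof also has two steps. A separable equivalence only provides a transfer map twisted by an unknown endomorphism, and such a map need not respect $p$-th powers. The nilpotent part of the endomorphism turns the bimodule into a module over $KP\otimes_KK[X]/X^q$, with $q$ a power of $p$. The relation $X^q=0$ kills the twisted transfer on the homology of the $q$-fold subdivided Hochschild complex, and a fixed point argument then allows us to remove the twist. After this, the $p$-power map on the dual of the centre gives an invariant.

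Several tools come from elsewhere. The subdivision is that of B\"okstedt, Hsiang and Madsen \cite{BHM}, and Lemma~\ref{frobenius} is the computation behind Kaledin's non-commutative Cartier isomorphism \cite{Ka}. Lemma~\ref{density} is a form of the localisation theorem in equivariant cohomology, cf.~\cite{Du}. K\"onig, Liu and Zhou \cite{KLZ} used the compatibility of transfer with K\"ulshammer's $p$-power map for stable equivalences of Morita type. Proposition~\ref{untwist} is an analogue for bimodules of a theorem of Benson and Carlson \cite{BC} on trivial summands of tensor products. The number $\nu(P)$ below is closely related to the invariant $e(P)$ of Kuhn \cite{Ku}.

In Section~\ref{background} we recall the basic facts and express separable equivalence by transfer maps. In Section~\ref{main} we give the main results and their proofs. They use two statements which are proved afterwards: the nilpotence theorem in Section~\ref{nilsection}, and the monotonicity of $\nu$ in Section~\ref{nusection}.

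\section{Background}\label{background}

All algebras and modules are finite dimensional over $K$, and (co)homology has coefficients in $K$. A bimodule is \emph{biprojective} if it is projective as a left module and as a right module.

\begin{Def} (cf.~\cite{Li11,Pe})
An algebra $A$ \emph{separably divides} an algebra $B$ if there are biprojective bimodules ${}_AM_B$ and ${}_BN_A$ such that the $A$-$A$-bimodule $A$ is a direct summand of $M\otimes_BN$. The algebras are \emph{separably equivalent} if each separably divides the other.
\end{Def}

\begin{Prop}\label{known} \cite{Li11,Pe}
Separable equivalence is an equivalence relation. A block with defect group $P$ is separably equivalent to $KP$. Separably equivalent symmetric algebras have the same representation type (finite, tame or wild) and the same complexity.
\end{Prop}

The complexity of $KP$ is the $p$-rank $r(P)$, that is, the largest rank of an elementary abelian subgroup. The algebra $KP$ is tame, and not of finite type, if and only if $p=2$ and $P$ is dihedral, semidihedral or generalised quaternion \cite{BD}. We count the Klein four group as dihedral.

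\begin{Notation}
For an algebra $A$ put $\overline A=A/[A,A]=HH_0(A)$. This is a module over the centre $Z(A)$, and $a\mapsto a^p$ induces a semilinear map $F:\overline A\to\overline A$.

Let $P$ be a finite $p$-group. Then $\overline{KP}$ has a basis $[g]$ indexed by the conjugacy classes of $P$. Let $\lambda_P$ be the symmetrising form which gives the coefficient of $1$, and put
$$\sigma_P=\sum_{g\in P}[g]=\sum_{z\in Z(P)}[z]\in\overline{KP}.$$
The two sums agree because the other classes have size divisible by $p$.
\end{Notation}

\begin{Lemma}\label{socle}
If $0\neq v\in\overline{KP}$, then $cv=\sigma_P$ for some $c\in Z(KP)$.
\end{Lemma}

\begin{proof}
The form $\lambda_P$ identifies $\overline{KP}$ with the $K$-dual of the local algebra $Z(KP)$. Hence its socle as a $Z(KP)$-module has dimension one. The element $\sigma_P$ is non-zero and is killed by the radical, so it spans this socle.
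\end{proof}

Let $A=KP$ and $B=KQ$ for finite $p$-groups $P$ and $Q$. Let $M$ be an $A$-$B$-bimodule which is projective, hence free, over $B$. A basis gives an algebra homomorphism $\rho:A\to\End_B(M)=\operatorname{Mat}_d(B)$. A bimodule endomorphism $\varphi$ of $M$ is a matrix which commutes with $\rho(A)$. We define the \emph{twisted transfer}
$$t_{M,\varphi}:\overline A\lra\overline B,\qquad a\longmapsto\tr\big(\varphi\rho(a)\big).$$
It does not depend on the basis. The map $t_M=t_{M,\id}$ is the usual transfer.

\begin{Lemma}\label{rules}\
\begin{enumerate}
\item The map $t_{M,\varphi}$ is linear in $\varphi$, and $t_{M,c\varphi}=c\,t_{M,\varphi}$ for $c\in Z(B)$.
\item If $M=\bigoplus M_i$ as a bimodule, then $t_{M,\varphi}=\sum t_{M_i,\varphi_{ii}}$.
\item For composable pairs, $t_{N,\psi}\circ t_{M,\varphi}=t_{M\otimes_BN,\varphi\otimes\psi}$.
\item We have $t_M\circ F=F\circ t_M$.
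\end{enumerate}
\end{Lemma}

\begin{proof}
The first three assertions follow by computing with block matrices. For the last one, expand $\tr(m^p)$ for a matrix $m$ over $B$. Modulo commutators, a term does not change when its indices are rotated. Hence $\tr(m^p)\equiv\sum m_{ii}^p\equiv\tr(m)^p$.
\end{proof}

\begin{Lemma}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $KP$ separably divides $KQ$.
\item There is a biprojective bimodule $M$ with an endomorphism $\varphi$ such that $t_{M,\varphi}(\sigma_P)\neq0$.
\item There is an indecomposable biprojective bimodule $M$ with an endomorphism $\varphi$ such that $t_{M,\varphi}(\sigma_P)=\sigma_Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose (1), and let $\iota:A\to M\otimes_BN$ and $\pi:M\otimes_BN\to A$ be bimodule maps with $\pi\iota=\id$. For $n\in N$ define $\alpha_n\in\Hom_B(M,B)$ by
$$\lambda_Q(\alpha_n(m)b)=\lambda_P(\pi(mb\otimes n))\qquad(m\in M,\ b\in B).$$
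Since both forms are symmetric, $\alpha_{bn}(m)=b\alpha_n(m)$ and $\alpha_{na}(m)=\alpha_n(am)$. Therefore
$$\beta:M\otimes_BN\lra\End_B(M),\qquad\beta(m\otimes n)(m')=m\alpha_n(m'),$$
is a homomorphism of $A$-$A$-bimodules. The trace of $\beta(m\otimes n)$ is the class of $\alpha_n(m)$, so $\lambda_Q\circ\tr\circ\beta=\lambda_P\circ\pi$. Now $\varphi=\beta\iota(1)$ commutes with $\rho(A)$, and $\lambda_Q(t_{M,\varphi}(a))=\lambda_P(a)$ for all $a$. As $\lambda_P(\sigma_P)=1$, we get (2).

Assertion (2) implies (3) by Lemma~\ref{rules}(1),(2) and Lemma~\ref{socle}.

Suppose (3). Define a bimodule map $\varepsilon:\End_B(M)\to A$ by
$$\lambda_P(a\,\varepsilon(\theta))=\lambda_Q\big(\tr(\rho(a)\theta)\big).$$
Then $\varepsilon(\varphi)$ is central, and its augmentation is $\lambda_Q(\sigma_Q)=1$. Hence it is a unit, and $a\mapsto\rho(a)\varphi$ is a split monomorphism from $A$ to $\End_B(M)\simeq M\otimes_B\Hom_B(M,B)$. Finally $\Hom_B(M,B)$ is isomorphic to the $K$-dual of $M$, so it is biprojective.
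\end{proof}

The element $\varepsilon(\id_M)\in Z(A)$ is the \emph{relatively projective element} of $M$ in the sense of \cite{Li99}. It is invertible if and only if $\lambda_Q(t_M(\sigma_P))\neq0$.

\section{The main results}\label{main}

The following theorem is proved in Section~\ref{nilsection}.

\begin{Theorem}\label{nilpotence}
Let $P$ be a finite $p$-group, and let $M$ be a $KP$-$KP$-bimodule which is free as a right module. If $\varphi$ is a nilpotent endomorphism of $M$, then $t_{M,\varphi}$ is a nilpotent endomorphism of $\overline{KP}$.
\end{Theorem}

\begin{Prop}\label{untwist}
Suppose that $KP$ and $KQ$ are separably equivalent. Then there is an indecomposable biprojective $KP$-$KQ$-bimodule $M$ such that $t_M(\sigma_P)$ is a non-zero scalar multiple of $\sigma_Q$. In particular, the relatively projective element of $M$ is invertible.
\end{Prop}

\begin{proof}
By Lemma~\ref{criterion} there are pairs $(M,\varphi)$ and $(N,\psi)$, with $M$ indecomposable, such that
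$$t_{M,\varphi}(\sigma_P)=\sigma_Q\qquad\text{and}\qquad t_{N,\psi}(\sigma_Q)=\sigma_P.$$
The endomorphism algebra of $M$ is local, so $\varphi=\mu\id+\varphi_0$ with $\mu\in K$ and $\varphi_0$ nilpotent.

Suppose that $t_{M,\varphi_0}(\sigma_P)\neq0$. By Lemma~\ref{socle} there is $c\in Z(KQ)$ with $t_{M,c\varphi_0}(\sigma_P)=\sigma_Q$. Then $c\varphi_0\otimes\psi$ is a nilpotent endomorphism of $M\otimes_{KQ}N$ whose twisted transfer fixes $\sigma_P$. This contradicts Theorem~\ref{nilpotence}. Hence $\mu\,t_M(\sigma_P)=\sigma_Q$.
\end{proof}

\begin{Notation}\label{invariants}
Let $P$ be a non-trivial finite $p$-group, with Frattini subgroup $\Phi(P)$. From now on $G$ is a group of order $p$ with a fixed generator.
\begin{itemize}
\item Let $h(P)$ be the largest $j\geq0$ such that every element of $Z(P)$ is a $p^j$-th power in $P$.
\item Let $Z_0(P)=\{z\in Z(P)\mid z^p=1\}$. For $z\in Z_0(P)$ let $\psi_z:G\to P$ send the generator to $z$. Let $\nu(P)$ be the infimum of the degrees $i$ for which
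$$\sum_{z\in Z_0(P)}\psi_z^*:H^i(P)\lra H^i(G)$$
is non-zero.
\end{itemize}
If $Z_0(P)$ has order $2$, then $\nu(P)$ is the first positive degree in which restriction to $Z_0(P)$ is non-zero.
\end{Notation}

\begin{Theorem}\label{general}
Let $P$ and $Q$ be non-trivial defect groups of separably equivalent blocks over $K$. Then
$$r(P)=r(Q),\qquad h(P)=h(Q),\qquad\nu(P)=\nu(Q),$$
and $Z(P)\subseteq\Phi(P)$ if and only if $Z(Q)\subseteq\Phi(Q)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{known}, the algebras $KP$ and $KQ$ are separably equivalent and $r(P)=r(Q)$. The statement on $\nu$ follows from Proposition~\ref{monotone} below. For the other two statements let $M$ be as in Proposition~\ref{untwist}.

The image of $F^j$ on $\overline{KP}$ is spanned by the classes of $p^j$-th powers. It therefore contains $\sigma_P$ if and only if $j\leq h(P)$. Since $t_M$ commutes with $F$, we get $h(P)\leq h(Q)$. Equality follows by symmetry.

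The transfer $t_M$ is induced by a morphism of cyclic modules, namely by $\rho$ followed by the generalised trace. Hence it commutes with Connes' operator $\delta:HH_0\to HH_1$ (cf.~\cite{Lo}). In the decomposition $HH_1(KP)=\bigoplus_{[g]}H_1(C_P(g))$, the element $\delta[g]$ is, up to sign, the class of $g$ in the summand indexed by $[g]$. Since $H_1(P)=P/\Phi(P)\otimes K$, we have $\delta\sigma_P=0$ if and only if $Z(P)\subseteq\Phi(P)$. Now $\delta\sigma_P=0$ implies $\delta\sigma_Q=0$, and the converse holds by symmetry.
\end{proof}

\begin{Theorem}\label{tame}
Let $P$ and $Q$ be defect groups of separably equivalent blocks over $K$. If $P$ is dihedral, semidihedral or generalised quaternion, then $Q\simeq P$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{known} the algebra $KQ$ is tame, so $Q$ belongs to one of the three families as well.

The Klein four group has $h=0$. Any other group of order $2^n$ in these families has exponent $2^{n-1}$, and its centre is the subgroup of order $2$ of a cyclic subgroup of order $2^{n-1}$. So $h=n-2$ in all cases, and Theorem~\ref{general} gives $|P|=|Q|$.

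The quaternion groups are the only ones with $r=1$. It remains to separate $D_{2^n}$ from $SD_{2^n}$ for $n\geq4$. The central involution of $D_{2^n}$ acts as $-1$ on the natural real representation of dimension $2$. Hence the second Stiefel--Whitney class of this representation has non-zero restriction to the centre, and $\nu(D_{2^n})\leq2$. The centre of $SD_{2^n}$ is the centre of a subgroup $Q_8$. In degrees $1$, $2$ and $3$, the cohomology of $Q_8$ is spanned by products of classes of degree $1$, and these vanish on the centre. Hence $\nu(SD_{2^n})\geq4$.
\end{proof}

\begin{Cor}
If two separably equivalent blocks over $K$ both have extraspecial defect groups, then these groups are isomorphic.
\end{Cor}

\begin{proof}
Let $P$ be extraspecial of order $p^{1+2n}$. If $p$ is odd, then $r(P)=n+1$, and $h(P)$ is $0$ or $1$ according as the exponent is $p$ or $p^2$. These data determine $P$.

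If $p=2$, then $r(P)$ is $n+1$ or $n$, according to the type of $P$. By \cite{Qu}, the image of the restriction $H^*(P)\to H^*(Z(P))$ is a polynomial ring on one generator, whose degree is the index of a maximal elementary abelian subgroup. Hence $|P|=2^{r(P)}\nu(P)$, and then $r(P)$ determines the type.
\end{proof}

\begin{Cor}
Let $P$ be a non-trivial $p$-group and put $m=r(P)(h(P)+1)$. If $KQ$ is separably equivalent to $KP$ and $Z(Q)$ has order $p$, then $|Q|\leq p^{m(m+1)/2}$.
\end{Cor}

\begin{proof}
Let $U$ be a maximal abelian normal subgroup of $Q$. If the normal subgroup $U^{p^j}$ is non-trivial, then it contains $Z(Q)$, and so $j\leq h(Q)=h(P)$. Moreover $U$ has rank at most $r(Q)=r(P)$. Hence $|U|\leq p^m$. Finally $Q/U$ embeds in $\operatorname{Aut}(U)$, whose Sylow $p$-subgroups have order at most $p^{m(m-1)/2}$.
\end{proof}

\begin{Rem}
Separable division alone bounds neither the order nor the exponent: $KC_{p^n}$ separably divides $K[C_p\times C_p]$ for every $n\geq2$. Indeed, let $B=K[a,c]/(a^p,c^p)$, let $d=p^{n-1}$ and $f=T^d-aT-c$. Then
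$$M=B[T]/(f)=K[a,T]/(a^p,T^{pd})$$
is free over $B$ and over $K[T]/T^{pd}\simeq KC_{p^n}$. The trace over $B$ of an element $g$ is the coefficient of $T^{d-1}$ in the remainder of $gf'=-ag$ modulo $f$. The socle of $KC_{p^n}$ is spanned by $T^{pd-1}=T^{d-1}(aT+c)^{p-1}$, and the trace of this element is congruent to $-ac^{p-1}$ modulo $a^2$. It is non-zero, and Lemma~\ref{criterion} applies.
\end{Rem}

\begin{Rem}
Theorem~\ref{general} does not determine the order in general. For example, the groups $D_{2^n}\times C_2$ with $n\geq3$ all have the same four invariants.
\end{Rem}

\section{The transfer from $KP\otimes_KK[X]/X^q$}\label{nilsection}

In this section we prove Theorem~\ref{nilpotence}.

\begin{Notation}
For an algebra $A$ and $q\geq1$, let $\cC^q(A)$ be the chain complex of the $q$-fold edgewise subdivision of the Hochschild simplicial module. Explicitly,
$$\cC^q(A)_n=A^{\otimes q(n+1)},$$
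with the factors indexed by $\Z/q(n+1)$, and the differential is $\sum_{i=0}^n(-1)^id_i$. The face $d_i$ multiplies the factors in positions $j$ and $j+1$ for every $j\equiv i\pmod{n+1}$. We group the factors into $q$ blocks of length $n+1$, starting at position $0$. For $i=n$ each product becomes the first factor of the later block. The cyclic group of order $q$ acts on $\cC^q(A)$ by rotating the blocks. The complex $\cC^1(A)$ is the usual Hochschild complex.

Let $\rho:A\to\operatorname{Mat}_d(B)$ and $\varphi$ be as in Section~\ref{background}. We define
$$T^q:\cC^q(A)\lra\cC^q(B)$$
as follows. Apply $\rho$ to every factor, multiply the first factor of each block by $\varphi$, and apply the generalised trace
$$\Tr(m_0\otimes\dots\otimes m_l)=\sum_{i_0,\dots,i_l}(m_0)_{i_0i_1}\otimes(m_1)_{i_1i_2}\otimes\dots\otimes(m_l)_{i_li_0}.$$
\end{Notation}

Since $\varphi$ commutes with $\rho(A)$, the map $T^q$ commutes with the faces. It also commutes with the rotation. The map induced by $T^1$ on $H_0$ is $t_{M,\varphi}$.

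\begin{Lemma}\label{vanishing}
If $\varphi^q=0$, then $T^q$ induces the zero map on homology.
\end{Lemma}

\begin{proof}
Put $A'=A\otimes_KK[X]/X^q$ and extend $\rho$ to $A'$ by $X\mapsto\varphi$. Then $T^q$ factors through the endomorphism $\xi$ of $\cC^q(A')$ which multiplies the first factor of each block by $X$. We show that $\xi$ is null-homotopic as a map of complexes of vector spaces.

Let $R$ be the degreewise tensor product over $A'$ of $q$ copies of the simplicial bar resolution of $A'$. By the Eilenberg--Zilber theorem, $R$ is a free bimodule resolution of $A'$. Moreover $\cC^q(A')=R/[A',R]$. Multiplication by the central element $X$ on the left of any one of the $q$ copies is an endomorphism of $R$ which lifts multiplication by $X$ on $A'$. The composite of these $q$ endomorphisms induces $\xi$. It lifts multiplication by $X^q=0$, so it is null-homotopic.
\end{proof}

Suppose now that $q=pq'$, and identify $G$ with the subgroup of order $p$ of the rotation group. For a $KG$-module $V$ let $V(G)=V^G/\big(\sum_{g\in G}g\big)V$ be its Brauer quotient. We apply this construction to complexes degreewise. If $V$ has a basis permuted by $G$, then the fixed basis elements give a basis of $V(G)$.

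\begin{Lemma}\label{frobenius}
The map $v\mapsto v^{\otimes p}$ induces a semilinear isomorphism of complexes $\cC^{q'}(A)\to\cC^q(A)(G)$. It carries $T^{q'}$ to the map induced by $T^q$.
\end{Lemma}

\begin{proof}
We have $\cC^q(A)_n=(\cC^{q'}(A)_n)^{\otimes p}$, and $G$ permutes the $p$ factors cyclically. The mixed terms of $(v+w)^{\otimes p}$ form free orbits, so the map is additive. It sends a basis to a basis of the Brauer quotient, and it is bijective because $K$ is perfect.

It is therefore enough to check the compatibilities on a pure tensor $v$. We have $d_i(v^{\otimes p})=(d_iv)^{\otimes p}$. In the sum defining $T^q(v^{\otimes p})$, the group $G$ permutes the sequences of matrix indices, compatibly with its action on the terms. The free orbits contribute $0$ in the Brauer quotient. The fixed sequences contribute the $p$-th tensor powers of the terms of $T^{q'}(v)$. By additivity, their sum is the class of $T^{q'}(v)^{\otimes p}$.
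\end{proof}

We want to pass from the homology of $\cC^q(KP)$ to the homology of its Brauer quotient. The complex is unbounded, so classical Smith theory does not apply. The next lemma takes its place.

\begin{Lemma}\label{density}
Let $\Gamma$ be a finite $p$-group and let $\pi:\Gamma\to G$ be a homomorphism. Let $E_1,\dots,E_s$ be pairwise non-conjugate subgroups which $\pi$ maps isomorphically onto $G$. Write $N_j=C_\Gamma(E_j)=L_j\times E_j$, where $L_j=N_j\cap\ker\pi$. Then, for each $m\geq1$, restriction followed by projection gives a surjection
$$H^n(\Gamma)\lra\bigoplus_{j=1}^s\ \bigoplus_{i<m}H^i(L_j)\otimes H^{n-i}(G)$$
for all sufficiently large $n$.
\end{Lemma}

\begin{proof}
If $E_j\leq S\leq N_j$, then $S=(S\cap L_j)\times E_j$, and we put
$$I_j^m(S)=H^{\geq m}(S\cap L_j)\otimes H^*(G).$$
This is an ideal of $H^*(S)$. The ideal $I_j^1(S)$ is the kernel of the restriction to $E_j$, and its $m$-th power lies in $I_j^m(S)$. Corestriction maps $I_j^m(S)$ into $I_j^m(N_j)$.

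Let $\chi$ be a faithful linear complex character of $G$, and let $u\in H^2(G)$ be its first Chern class. We inflate both along $\pi$. Multiplication by $u$ is injective on $H^*(N_j)/I_j^m(N_j)$. Let $c_j$ be the top Chern class of $V_j=\operatorname{Ind}_{E_j}^{N_j}\chi$, and put $f_j=c_j^{p^b}$, where $p^b\geq m$. We need two properties.
\begin{itemize}
\item[(a)] The restriction of $V_j$ to the central subgroup $E_j$ is a multiple of $\chi$. So $c_j$ is congruent to a power of $u$ modulo $I_j^1(N_j)$, and $f_j\equiv u^{a_j}$ modulo $I_j^m(N_j)$ for some $a_j$.
\item[(b)] If $S\leq N_j$ and $S\cap E_j=1$, then $V_j$ is a free $\mathbb CS$-module. So it has a trivial summand over $S$, and $c_j$ restricts to $0$ on $S$.
\end{itemize}

Let $y\in H^*(N_j)$. We corestrict $yf_j$ to $\Gamma$ and restrict the result to $N_l$. By the Mackey formula, we get a sum over the double cosets $N_l\gamma N_j$. The term for $\gamma$ is the corestriction to $N_l$ of the restriction of ${}^\gamma(yf_j)$ to $S=N_l\cap{}^\gamma N_j$. There are three cases.
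\begin{itemize}
\item Suppose that $S\cap E_l=1$. By (b) and the projection formula, the term is annihilated by $f_l$. By (a), it lies in $I_l^m(N_l)$.
\item Suppose that $E_l\leq S$ and $E_l\neq{}^\gamma E_j$. By (b), the class ${}^\gamma c_j$ vanishes on $E_l$. So ${}^\gamma f_j$ restricts into $I_l^m(S)$, and the term lies in $I_l^m(N_l)$.
\item Suppose that $E_l={}^\gamma E_j$. Then $l=j$, and $\gamma$ normalises, hence centralises, $E_j$. This is the trivial double coset, and the term is $yf_j$.
\end{itemize}

Hence the image of the $K[u]$-linear map $H^*(\Gamma)\to\bigoplus_lH^*(N_l)/I_l^m(N_l)$ contains the element which is $u^{a_j}y$ in component $j$ and $0$ elsewhere. The cokernel is therefore $u$-torsion. It is finitely generated over $K[u]$, so it is finite dimensional.
\end{proof}

For a non-negative chain complex $\cC$ of $KG$-modules we write $H^n_G(\cC)=\Ext^n_{KG}(\cC,K)$ for its hypercohomology. If $\cC$ is the chain complex of a simplicial $G$-set, this is the cohomology of the Borel construction.

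\begin{Notation}\label{groupoid}
The complex $\cC^q(KP)$ is the unnormalised chain complex of a simplicial $G$-set $Y$ with $Y_n=P^{q(n+1)}$. Let the group $P^q$ act on the set $\Omega=P^q$ by
$$(x\cdot g)_i=g_{i-1}^{-1}x_ig_i\qquad(i\in\Z/q).$$
Then $Y$ is the nerve of the action groupoid. Indeed, the first factors of the blocks of an $n$-simplex give its initial object, and the remaining factors give its $n$ successive arrows.

The group $G$ shifts the indices by multiples of $q'$, so $\Gamma=P^q\rtimes G$ acts on $\Omega$. The Borel construction of $Y$ is the classifying space of the groupoid of this action. Hence
$$H^*_G(\cC^q(KP))=\bigoplus_{x\in\Omega/\Gamma}H^*(\Gamma_x),$$
where $\Gamma_x$ is the stabiliser of $x$. In the same way, the Borel construction of $Y^G$ is the classifying space for the action of $C_\Gamma(G)$ on $\Omega^G$.
\end{Notation}

\begin{Cor}\label{onto}
For each $m\geq1$ and all sufficiently large $n$, restriction to $Y^G$ gives a surjection
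$$H^n_G(\cC^q(KP))\lra\bigoplus_{i<m}H^i(Y^G)\otimes H^{n-i}(G).$$
\end{Cor}

\begin{proof}
Fix $x\in\Omega$. Let $x\gamma_1,\dots,x\gamma_s$ represent the $C_\Gamma(G)$-orbits on $x\Gamma\cap\Omega^G$, and put $E_j=\gamma_jG\gamma_j^{-1}\leq\Gamma_x$. If $E_j$ and $E_l$ are conjugate in $\Gamma_x$, then $x\gamma_j$ and $x\gamma_l$ differ by an element of $N_\Gamma(G)=C_\Gamma(G)$, and so $j=l$. The stabiliser of $x\gamma_j$ in $C_\Gamma(G)$ is conjugate under $\gamma_j$ to $C_{\Gamma_x}(E_j)$. Thus, on the summand $H^*(\Gamma_x)$, the map is the one of Lemma~\ref{density} for the projection $\Gamma_x\to G$.
\end{proof}

\begin{Prop}\label{smith}
Let $e$ be an endomorphism of the complex of $KG$-modules $\cC=\cC^q(KP)$. If $e$ is nilpotent on every $H_i(\cC)$, then it is nilpotent on every $H_i(\cC(G))$.
\end{Prop}

\begin{proof}
The spectral sequence $\Ext^j_{KG}(H_i(\cC),K)\Rightarrow H^{i+j}_G(\cC)$ has finitely many terms in each total degree. Hence $e$ is nilpotent on every $H^n_G(\cC)$.

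Fix $m\geq1$ and take $n$ large. Let $\cC_{\leq m}$ be the subcomplex formed by the terms of degree at most $m$. The filtration by the $\cC_{\leq i}$ is stable under $e$ and gives a spectral sequence
$$E_1^{ij}=\Ext^j_{KG}(\cC_i,K)\Longrightarrow H_G^{i+j}(\cC_{\leq m})\qquad(0\leq i\leq m).$$
For a permutation module $V$ and $j>0$, pulling back along the maps $K\to V$ gives an isomorphism
$$\Ext^j_{KG}(V,K)\simeq\Hom_K(V(G),H^j(G)).$$
It is natural for all $KG$-homomorphisms. So for $i<m$ and $j>0$ we have
$$E_2^{ij}\simeq\Hom_K\big(H_i(\cC(G)),H^j(G)\big),$$
compatibly with the action of $e$.

Let $\cC'\subseteq\cC$ be the chain complex of $Y^G$. The terms of $\cC/\cC'$ are free over $KG$. Hence, in large total degrees, restriction identifies our spectral sequence with that of $\cC'_{\leq m}$. The latter degenerates at $E_2$, since $G$ acts trivially on $\cC'$. Note that we do not need $\cC'$ to be stable under $e$.

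Let $W$ be the quotient of $H^n_G(\cC_{\leq m})$ by the kernel of the restriction to $\cC_{\leq m-1}$. We have shown that $W$ has an $e$-stable filtration with subquotients $E_2^{i,n-i}$ for $i<m$, and that restriction to $\cC'$ identifies $W$ with $\bigoplus_{i<m}H^i(Y^G)\otimes H^{n-i}(G)$. The natural map $H^n_G(\cC)\to W$ commutes with $e$, and it is surjective by Corollary~\ref{onto}. Hence $e$ is nilpotent on $W$. As $H^{n-i}(G)\neq0$, it follows that $e$ is nilpotent on $H_i(\cC(G))$ for all $i<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotence}]
Choose a power $q$ of $p$ with $\varphi^q=0$. By Lemma~\ref{vanishing}, the endomorphism $T^q$ of $\cC^q(KP)$ is zero on homology. By Proposition~\ref{smith} and Lemma~\ref{frobenius}, if $T^{pq'}$ is nilpotent on every homology group, then so is $T^{q'}$. By descending induction $T^1$ is nilpotent on every $HH_n(KP)$. The case $n=0$ is the theorem.
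\end{proof}

\section{The restriction of cohomology to the centre}\label{nusection}

It remains to treat the number $\nu(P)$ of Notation~\ref{invariants}. Here separable division already gives an inequality, and Theorem~\ref{nilpotence} is not needed.

\begin{Notation}
Take $q=p$ and $\cC=\cC^p(KP)$. For $a\in KP$, the fixed vector $a^{\otimes p}\in\cC_0$ defines a map of complexes $K\to\cC$. For $n>0$ we get a linear map
$$\epsilon_a:H^n_G(\cC)\lra H^n(G).$$
Let $\cC\to\tau_{\leq i}\cC$ be the canonical truncation, which keeps the homology in degrees at most $i$. Let $F_i^n(P)$ be the image of $H^n_G(\tau_{\leq i}\cC)$ in $H^n_G(\cC)$.
\end{Notation}

\begin{Lemma}\label{evaluation}
The map $\epsilon_a$ depends only on the class of $a$ in $\overline{KP}$, and it is additive in $a$. If $T^p:\cC^p(KP)\to\cC^p(KQ)$ is attached to a pair $(M,\varphi)$, then $\epsilon_a\circ(T^p)^*=\epsilon_{t_{M,\varphi}(a)}$.
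\end{Lemma}

\begin{proof}
Every $v\in\cC_0^G$ defines a map $K\to\cC$. If $v$ vanishes in $\cC_0(G)$, this map factors through a free module in degree $0$. If $v$ is the boundary of an element of $\cC_1^G$, it is null-homotopic. In both cases it induces $0$ on $H^n_G$ for $n>0$. So the induced map depends only on the class of $v$ in $H_0(\cC(G))$. All assertions now follow from Lemma~\ref{frobenius}.
\end{proof}

\begin{Lemma}\label{nuformula}
We have $\nu(P)\leq i$ if and only if $\epsilon_{\sigma_P}(F_i^n(P))\neq0$ for some $n>0$.
\end{Lemma}

\begin{proof}
We use Notation~\ref{groupoid}. For $z\in Z(P)$ put $x_z=(z,\dots,z)\in\Omega^G$. We have $\epsilon_{\sigma_P}=\sum_{z\in Z(P)}\epsilon_z$, and $\epsilon_z$ is the restriction from the stabiliser of $x_z$ to $G$.

The conjugacy class of the product of the coordinates is constant on a $\Gamma$-orbit. So $x_z$ and $x_{z'}$ lie in different orbits if $z^p\neq z'^p$. Fix $w\in Z(P)$. The stabiliser of $x_w$ is $P\times G$, with $P$ embedded diagonally. Therefore the component of $Y$ containing $x_w$ receives an equivariant weak equivalence from the nerve of $P$ with trivial $G$-action. The corresponding summand of $H^*_G(\cC)$ is $H^*(P)\otimes H^*(G)$, and the corresponding summand of $F_i^*(P)$ is $H^{\leq i}(P)\otimes H^*(G)$.

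For $z\in Z_0(P)$ we have $x_{wz}=x_w\cdot g$, where $g_j=z^j$ for $j\in\Z/p$. Conjugation by $g$ sends $G$ to the graph of $\psi_z$ in $P\times G$, or to that of $\psi_{z^{-1}}$, according to the direction of the rotation. Hence, on this summand, $\epsilon_{\sigma_P}$ is the map
$$f\otimes y\longmapsto\Big(\sum_{z\in Z_0(P)}\psi_z^*(f)\Big)\,y.$$
It is zero on the summands whose orbit contains no $x_w$. Since $y$ can be taken to be a non-zero-divisor of degree $2$, the lemma follows.
\end{proof}

\begin{Prop}\label{monotone}
Let $P$ and $Q$ be non-trivial finite $p$-groups. If $KP$ separably divides $KQ$, then $\nu(P)\leq\nu(Q)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{criterion} there is a pair $(M,\varphi)$ with $t_{M,\varphi}(\sigma_P)=\sigma_Q$. Suppose that $\nu(Q)\leq i$. By Lemma~\ref{nuformula} there are $n>0$ and $y\in F_i^n(Q)$ with $\epsilon_{\sigma_Q}(y)\neq0$. Truncation is functorial, so $(T^p)^*y\in F_i^n(P)$. By Lemma~\ref{evaluation},
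$$\epsilon_{\sigma_P}\big((T^p)^*y\big)=\epsilon_{\sigma_Q}(y)\neq0.$$
Hence $\nu(P)\leq i$, again by Lemma~\ref{nuformula}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} D.~J.~Benson and J.~F.~Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra \textbf{104} (1986).

\bibitem{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

\bibitem{BD} V.~M.~Bondarenko and Yu.~A.~Drozd, \emph{Representation type of finite groups}, J. Soviet Math. \textbf{20} (1982).

\bibitem{BZ} S.~Bouc and A.~Zimmermann, \emph{On a question of Rickard on tensor product of stably equivalent algebras}, arXiv preprint, January 2015.

\bibitem{Du} J.~Duflot, \emph{Localization of equivariant cohomology rings}, Trans. Amer. Math. Soc. \textbf{284} (1984).

\bibitem{GMR} D.~Garc\'{\i}a-Lucas, L.~Margolis and \'A.~del R\'{\i}o, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022).

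\bibitem{Ka} D.~Kaledin, \emph{Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem{KLZ} S.~K\"onig, Y.~Liu and G.~Zhou, \emph{Transfer maps in Hochschild (co)homology and applications to stable and derived class invariants and the Auslander--Reiten conjecture}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{Ku} N.~J.~Kuhn, \emph{Nilpotence in group cohomology}, Proc. Edinb. Math. Soc. \textbf{56} (2013).

\bibitem{Li99} M.~Linckelmann, \emph{Transfer in Hochschild cohomology of blocks of finite groups}, Algebr. Represent. Theory \textbf{2} (1999).

\bibitem{Li11} M.~Linckelmann, \emph{Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero}, Bull. Lond. Math. Soc. \textbf{43} (2011).

\bibitem{Lo} J.-L.~Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. \textbf{301}, Springer.

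\bibitem{Pe} S.~F.~Peacock, \emph{Separable equivalence, complexity and representation type}, arXiv:1705.11029.

\bibitem{Qu} D.~Quillen, \emph{The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups}, Math. Ann. \textbf{194} (1971).

\end{thebibliography}

\end{document}
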